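# Dimension-Free Stability of Ball's Upper Bounds for Sections of the Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball proved that a section of the unit cube in $\mathbb R^n$ by a subspace of dimension $k$ and codimension $\ell$ has volume at most $2^{\ell/2}$ and at most $(n/k)^{k/2}$. Dimension-free stability estimates were known for hyperplanes, and Tang and Tkocz recently pointed to higher codimension as a goal. We prove such estimates for both bounds.

Firstly, if the subspace is at Hilbert–Schmidt distance $\delta$ from the extremisers of the first bound, the volume is at most $2^{\ell/2}\exp(-c(\delta+\delta^2))$, with $c>0$ universal. This order is optimal for small and for large $\delta$.

Secondly, the logarithmic deficit in the other bound controls the squared distance to a subspace spanned by disjoint sign vectors, together with the imbalance of their supports.

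Both results rest on a remainder term in the Brascamp–Lieb inequality, obtained along the heat flow. Examples show the sharpness of the statements.

## 1. Introduction.

Let $C_n=[-1/2,1/2]^n$, and let $H\subset\mathbb R^n$ be a subspace of dimension $k$ and codimension $\ell=n-k$. We write $v(H)=\operatorname{vol}_k(C_n\cap H)$, and $P_H$ for the orthogonal projection onto $H$. Vaaler [15] proved that $v(H)\ge1$. In the other direction, Ball [1, 2] proved that

$$v(H)\le 2^{\ell/2},\qquad v(H)\le (n/k)^{k/2}. \tag{1}$$

The first bound is attained when $n\ge2\ell$ by the *paired subspaces*. These are defined by $\ell$ equations $x_i=\pm x_j$ on disjoint pairs of coordinates. A *block subspace* is the span of $k$ nonzero vectors with entries in $\{0,\pm1\}$ and disjoint supports, called its blocks. The second bound is attained by block subspaces whose blocks all have size $n/k$. For the cases where neither bound is attained, see [12].

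We ask how close $H$ must be to these examples when (1) is nearly an equality, with constants depending on neither $n$ nor $k$. For hyperplanes, Melbourne and Roberto [13] gave a quantitative form of the first bound. Chasapis, Nayar and Tkocz [8] proved that its deficit is at least a constant times the distance to the paired hyperplanes. Stability results for related volume inequalities, with constants depending on the dimension, are due to Böröczky, Fodor and Hug [5]. Recently, Tang and Tkocz [14] obtained dimension-free stability for Vaaler's inequality in every codimension, and named Ball's bounds in higher codimension as a further goal. We settle this question.

Suppose that $n\ge2\ell$. This is no restriction, since $H\times\mathbb R^r$ has the same codimension and section volume as $H$. Put

$$\delta(H)=\min\{\|P_H-P_F\|_{\rm HS}:\ F\text{ paired, of codimension }\ell\}.$$

**Theorem 1.** *There is a universal constant $c>0$ such that, for $n\ge 2\ell$ and every subspace $H\subset\mathbb R^n$ of codimension $\ell$,*

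$$v(H)\le 2^{\ell/2}\exp\big(-c\,(\delta(H)+\delta(H)^2)\big). \tag{2}$$

For $\ell=1$ this recovers the order found in [8]. In general $\delta(H)^2$ may be of order $\ell$, and then (2) improves Ball's bound by an exponential factor.

For the second bound, the distance to the exact extremisers cannot be controlled independently of the dimension (Example 2 below). The blocks must be allowed to have unequal sizes.

**Theorem 2.** *There is a universal constant $c>0$ with the following property. For $1\le k\le n$ and every $k$-dimensional $H\subset\mathbb R^n$, there is a block subspace $F$, with block sizes $n_1,\dots,n_k$, such that*

$$v(H)\le \Big(\frac nk\Big)^{k/2}\exp\Big(-c\,\|P_H-P_F\|_{\rm HS}^2-c\sum_{r=1}^k\Big(1-\frac{k\,n_r}{n}\Big)^2\Big). \tag{3}$$

Let us describe the difficulty. Ball's estimates depend only on the diagonal of $P_H$. When $n=2\ell$ and this diagonal is constant, they do not distinguish a paired subspace from a generic one. We therefore need a remainder term that sees the off-diagonal entries and is additive over the coordinates.

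We start from the heat flow proof of the Brascamp–Lieb inequality, due to Carlen, Lieb and Loss [7] and to Bennett, Carbery, Christ and Tao [4]. To bound its derivative from below, we condition on a noisy observation, a device familiar from Eldan's stochastic localization [10]. For Theorem 1, we combine the resulting remainder with Ball's Fourier bound and with an average of his reduction step over random sets of coordinates. One compactness argument is used, so we give no numerical value for $c$.

Section 2 establishes the remainder term. Section 3 contains the proofs of Theorems 2 and 1, in this order, and Section 4 gives the examples.

Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $A\lesssim B$ means $A\le CB$. We write

$$P=P_H,\qquad Q=I-P,\qquad a_j=P_{jj},\qquad q_j=1-a_j .$$

For $a_j>0$, let $u_j=Pe_j/\sqrt{a_j}$, and let $\theta_{jl}\in[0,\pi/2]$ be the angle between the lines $\mathbb Ru_j$ and $\mathbb Ru_l$. Then

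$$\sum_j a_j\,u_j\otimes u_j=I_H,\qquad P_{jl}^2=a_ja_l\cos^2\theta_{jl},\qquad \sum_lP_{jl}^2=a_j .$$

Indices with $a_j=0$ are omitted wherever $u_j$ appears.

## 2. A remainder term in the Brascamp–Lieb bound.

We use the geometric Brascamp–Lieb inequality [2, 6]. If unit vectors $u_j$ and weights $a_j>0$ satisfy $\sum a_ju_j\otimes u_j=I_H$, then for integrable $F_j\ge0$,

$$\int_H\prod_jF_j(\langle u_j,y\rangle)^{a_j}\,dy\le\prod_j\Big(\int_{\mathbb R}F_j\Big)^{a_j}. \tag{4}$$

Applied to indicators of intervals, it gives Ball's estimate

$$\log v(H)\le-\tfrac12\sum_ja_j\log a_j. \tag{5}$$

The aim of this section is the following refinement.

**Proposition 1.** *Let $m>0$, let $\mathcal G=\{j:\ 1/2\le ma_j\le3/2\}$, and let $N$ be the number of indices with $0<ma_j<1/2$. Put*

$$\mathcal S=\sum_{j,l\in\mathcal G}P_{jl}^2\sin^2\theta_{jl}.$$

*Then*

$$\log v(H)\le-\frac12\sum_ja_j\log a_j+\frac Nm+C\sum_{j\in\mathcal G}\big(\sqrt{a_j}-m^{-1/2}\big)^2-c\,\mathcal S. \tag{6}$$

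We need two variance bounds. If a probability density $e^{-V}$ satisfies $\alpha I\le\nabla^2V\le\beta I$ with $\alpha>0$, then

$$\beta^{-1}|\mathbb E\nabla f|^2\le\operatorname{Var}f\le\alpha^{-1}\mathbb E|\nabla f|^2. \tag{7}$$

The upper bound is the variance inequality of Brascamp and Lieb [6a]. The lower bound is the Cramér–Rao inequality. It follows by Cauchy–Schwarz from $\mathbb E\nabla f=\operatorname{Cov}(f,\nabla V)$ and $\operatorname{Cov}(\nabla V)=\mathbb E\nabla^2V$.

### 2.1. The heat flow.

Put $L_j=(ma_j)^{-1/2}$ and

$$F_j(s)=\begin{cases}\mathbf 1_{[-L_j/2,\,L_j/2]}(s),& ma_j\ge1/2,\\ \exp\big(\pi(L_j^2/4-s^2)\big),& 0<ma_j<1/2.\end{cases}$$

In both cases $F_j\ge1$ on $[-L_j/2,L_j/2]$. Let $e^{-w_{j,t}}$ be the convolution of $F_j$ with the centred Gaussian density of variance $t$, and set

$$V_t(y)=\sum_ja_jw_{j,t}(\langle u_j,y\rangle),\qquad Z(t)=\int_He^{-V_t}.$$

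Let $X$ have density $e^{-V_t}/Z(t)$ on $H$. We write $w_j=w_{j,t}$ and $S_j=\langle u_j,X\rangle$, and define $\zeta\in\mathbb R^n$ by $\zeta_j=\sqrt{a_j}\,w_j'(S_j)$.

**Lemma 1.** *We have*

$$\log v(H)\le-\frac12\sum_ja_j\log a_j+\frac Nm-\frac12\int_1^2\mathbb E|Q\zeta|^2\,dt. \tag{8}$$

*Moreover, $\frac13I\le\nabla^2V_t\le I$ for $1\le t\le2$.*

*Proof.* For $t$ in a compact subset of $(0,\infty)$, the function $e^{-V_t}$ has Gaussian decay and the $w_j''$ are bounded. This justifies the differentiations below.

We have $\partial_tw_j=(w_j''-w_j'^2)/2$ and $\nabla V_t(X)=P\zeta$. Integration by parts gives

$$\mathbb E\sum_j a_jw_j''(S_j)=\mathbb E\,\Delta V_t=\mathbb E|P\zeta|^2 .$$

Consequently,

$$\frac{d}{dt}\log Z(t)=\frac12\,\mathbb E\big(|\zeta|^2-|P\zeta|^2\big)=\frac12\,\mathbb E|Q\zeta|^2\ge0 .$$

The substitution $x=\sqrt m\,y$ and Fatou's lemma give $v(H)\le m^{k/2}\liminf_{t\to0}Z(t)\le m^{k/2}Z(1)$. By (4),

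$$\log Z(2)\le\sum_j a_j\log\int F_j .$$

An indicator contributes $a_j\log L_j$ to this sum. A Gaussian contributes $\pi/(4m)\le a_j\log L_j+1/m$. Since $\frac k2\log m+\sum a_j\log L_j=-\frac12\sum a_j\log a_j$, we obtain (8).

If $F_j$ is an indicator, then

$$w_j''(s)=\frac1t-\frac{L_j^2}{t^2}\operatorname{Var}(z), \tag{9}$$

where $z$ has density proportional to $\exp(sL_jz/t-L_j^2z^2/(2t))$ on $[-1/2,1/2]$. Here $L_j^2\operatorname{Var}(z)\le1/2$. If $F_j$ is Gaussian, then $w_j''=(t+1/(2\pi))^{-1}$. In both cases $1/3\le w_j''\le1$ for $1\le t\le2$, which proves the last assertion. ∎

### 2.2. Separation of two directions.

Fix $t\in[1,2]$. The vector $X$ is symmetric, and (7) shows that its covariance is at most $3I$.

**Lemma 2.** *For $j,l\in\mathcal G$, let $h(y)=w_j''(\langle u_j,y\rangle)-w_l''(\langle u_l,y\rangle)$. Then*

$$\mathbb E\,h(X)^2\ge c\sin^2\theta_{jl},\qquad \mathbb E|\nabla h(X)|^2\lesssim\sin^2\theta_{jl}+(L_j-L_l)^2 .$$

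*Proof.* Write $\theta=\theta_{jl}$. The functions $w_j''$ are even, so we may assume that $\langle u_j,u_l\rangle\ge0$. Then $|u_j-u_l|\le\sqrt2\sin\theta$.

By (9), $w_j''$ belongs to a family that is smooth in $(s,t,L)$, with $(t,L)$ in the compact set $[1,2]\times[\sqrt{2/3},\sqrt2]$. Its derivatives in $s$ are multiples of cumulants of the bounded variable $z$. Thus $w_j'''$ and $w_j''''$ are uniformly bounded, and $|\partial_Lw_j'''(s)|\lesssim1+|s|$. Hence

$$|\nabla h(X)|\lesssim|u_j-u_l|+|S_j-S_l|+(1+|S_j|)\,|L_j-L_l| .$$

The second estimate now follows from the bound on the covariance.

For the first estimate we may assume $\theta>0$. No member of the family is constant in $s$, since the convolution of an indicator with a Gaussian is not Gaussian. By compactness, there are universal $\eta,R>0$ such that $|w_j'''|\ge\eta$ on some interval $J\subset[-R,R]$ of length $\eta$.

Let $p$ be the density of $S_j$. It is even and log-concave, with variance at most $3$, so $p(0)\ge1/9$. The bound $\nabla^2V_t\le I$ gives

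$$V_t(y+su_j)+V_t(y-su_j)\le2V_t(y)+s^2 .$$

Integrating over $y\perp u_j$ and using the arithmetic–geometric mean inequality, we get $p(s)\ge p(0)e^{-s^2/2}$. Therefore $\mathbb P(S_j\in J)\ge c_0$ for a universal $c_0>0$.

Let $e$ be a unit vector in the span of $u_j$ and $u_l$ that is orthogonal to $u_l$. On each line parallel to $e$, the conditional density of $X$ is at most $1/\sqrt{2\pi}$, again because $\nabla^2V_t\le I$. On the segment of this line where $S_j\in J$, the function $h$ is monotone, with slope at least $\eta\sin\theta$ in absolute value. It follows that

$$\mathbb P\big(S_j\in J,\ |h(X)|\le\kappa\sin\theta\big)\le2\kappa/\eta .$$

With $\kappa=c_0\eta/4$, we obtain $\mathbb P(|h(X)|>\kappa\sin\theta)\ge c_0/2$. ∎

### 2.3. Proof of Proposition 1.

Fix $t\in[1,2]$. Let $Y=X+\sqrt\sigma\,G$, where $G$ is an independent standard Gaussian vector in $H$ and $\sigma\in(0,1)$ is a small universal constant. The conditional law of $X$ given $Y$ satisfies the hypothesis of (7) with $\alpha=1/\sigma$ and $\beta=1+1/\sigma$. Put

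$$d_j=\mathbb E[w_j''(S_j)\mid Y],\qquad D=\operatorname{diag}(d_j).$$

The differential of $Q\zeta$ with respect to $X$ is $Q\operatorname{diag}(w_j''(S_j))P$. We apply the lower bound in (7) to each coordinate of $Q\zeta$, conditionally on $Y$, and get

$$\mathbb E|Q\zeta|^2\ge\frac{\sigma}{1+\sigma}\,\mathbb E\|QDP\|_{\rm HS}^2=\frac{\sigma}{2(1+\sigma)}\sum_{j,l}P_{jl}^2\,\mathbb E(d_j-d_l)^2 .$$

The equality comes from $\|QDP\|_{\rm HS}^2=\operatorname{tr}(D^2P)-\operatorname{tr}(DPDP)$.

For $j,l\in\mathcal G$, the upper bound in (7) and Lemma 2 give

$$\mathbb E(d_j-d_l)^2=\mathbb Eh^2-\mathbb E\operatorname{Var}(h\mid Y)\ge(c-C\sigma)\sin^2\theta_{jl}-C(L_j-L_l)^2 .$$

We choose $\sigma$ so that $C\sigma\le c/2$. Finally,

$$\sum_{j,l\in\mathcal G}P_{jl}^2(L_j-L_l)^2\le4\sum_{j\in\mathcal G}a_j(L_j-1)^2=4\sum_{j\in\mathcal G}\big(\sqrt{a_j}-m^{-1/2}\big)^2 .$$

Inserting these estimates in (8) proves (6). ∎

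## 3. Stability of the two bounds.

### 3.1. Proof of Theorem 2.

Let $m=n/k$ and $\Gamma=\frac k2\log m-\log v(H)$. We use (5), the identity $\sum a_j=n/m$, and the inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. They give

$$\sum_{j=1}^n\big(\sqrt{a_j}-m^{-1/2}\big)^2\le\sum_ja_j\log(ma_j)\le2\Gamma. \tag{10}$$

For $j\notin\mathcal G$, the $j$-th term on the left is at least $c\max(a_j,1/m)$. Hence $N/m+\sum_{j\notin\mathcal G}a_j\lesssim\Gamma$, and Proposition 1 gives $\mathcal S\lesssim\Gamma$. Setting

$$s_j=\sum_la_l\cos^2\theta_{jl}\sin^2\theta_{jl},$$

we deduce that

$$\sum_ja_js_j=\sum_{j,l}P_{jl}^2\sin^2\theta_{jl}\lesssim\Gamma. \tag{11}$$

Call $j$ *tight* if $j\in\mathcal G$ and $s_j\le10^{-3}$. The other indices have total weight $\sum a_j\lesssim\Gamma$.

Let $l$ be tight. Since $\sum_ia_i\cos^2\theta_{il}=1$ and $10^{-3}/\sin^25^\circ<1/2$, the indices $i$ with $\theta_{il}\le5^\circ$ have total weight at least $1/2$. If $15^\circ\le\theta_{jl}\le45^\circ$, these indices force $s_j\ge\frac18\sin^220^\circ>10^{-3}$.

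So for two tight indices, $\theta_{jl}\le45^\circ$ implies $\theta_{jl}<15^\circ$. The relation $\theta_{jl}\le45^\circ$ is therefore an equivalence relation on the tight indices.

Let $n_1\ge n_2\ge\cdots$ be the sizes of its classes, completed by zeros. A class has weight at most $1/\cos^215^\circ$, so $n_r\le3m$. Choose signs $\epsilon_j$ such that $\langle\epsilon_ju_j,\epsilon_lu_l\rangle>0$ within each class. Let $z_r$ and $z_r'$ be the vectors supported on the $r$-th class, with entries $\epsilon_j\sqrt{a_j}$ and $\epsilon_j/\sqrt m$ respectively. Put

$$B=\sum_r z_r\otimes z_r,\qquad B'=\sum_r z_r'\otimes z_r' .$$

We compare $P$ and $B$ entry by entry.

- Within a class, $(P_{jl}-B_{jl})^2=a_ja_l(1-\cos\theta_{jl})^2\le P_{jl}^2\sin^2\theta_{jl}$.
- Between two classes, $B_{jl}=0$ and $P_{jl}^2\le2P_{jl}^2\sin^2\theta_{jl}$.
- The row of an index $j$ that is not tight contributes $a_j$, and so does its column.

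By (11), $\|P-B\|_{\rm HS}^2\lesssim\Gamma$. The norms of $z_r$ and $z_r'$ are bounded, so (10) gives $\|B-B'\|_{\rm HS}^2\lesssim\Gamma$.

The eigenvalues of $B'$ are the numbers $n_r/m$. By the Hoffman–Wielandt inequality [11], the $\ell^2$ distance between the ordered spectra of two symmetric matrices is at most their Hilbert–Schmidt distance. Thus

$$\sum_{r\le k}(1-n_r/m)^2+\sum_{r>k}(n_r/m)^2\le\|P-B'\|_{\rm HS}^2\lesssim\Gamma .$$

Let $F$ be the span of $z_1',\dots,z_k'$. Then $\|B'-P_F\|_{\rm HS}^2$ is at most the left-hand side above. This proves (3) if $n_k>0$.

Otherwise, let $b$ of these $k$ classes be empty. The last display shows that $b\lesssim\Gamma$. Turn $b$ coordinates into blocks of size one, leaving every existing block nonempty. This is possible because $n\ge k$. At most $2b$ blocks are affected, so the two error terms in (3) remain $\lesssim\Gamma+b\lesssim\Gamma$. ∎

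### 3.2. The quadratic estimate in Theorem 1.

Put

$$\Delta(H)=\frac\ell2\log2-\log v(H),$$

which is nonnegative by (1). We first record Ball's reduction step [2], for a set of coordinates.

**Lemma 3.** *Let $T\subset\{1,\dots,n\}$ be such that the principal submatrix $Q_T$ is invertible. Then $H_T=H+\operatorname{span}\{e_j:j\in T\}$ has codimension $\ell-|T|$, and*

$$\Delta(H)\ge\Delta(H_T)+\tfrac12\log\det(2Q_T).$$

*Proof.* The map that deletes the coordinates in $T$ has Jacobian $\sqrt{\det(I-P_T)}=\sqrt{\det Q_T}$ on $H$, so it is injective. If $H'$ is its image, then $H_T=H'\times\mathbb R^T$. The map sends $C_n\cap H$ into the section of the smaller cube by $H'$, whose volume is $v(H_T)$. Hence $v(H)\sqrt{\det Q_T}\le v(H_T)$. ∎

The next lemma is a consequence of Ball's Fourier argument. Let

$$D_-=\sum_{q_j<1/2}q_j\big(\tfrac12-q_j\big),\qquad D_+=\sum_{q_j>1/2}\big(q_j-\tfrac12\big).$$

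**Lemma 4.** *If $\max_j q_j\le3/5$, then $D_-\lesssim\Delta(H)+D_+$.*

*Proof.* Let $g(t)=\sin(\pi t)/(\pi t)$ and $\Psi(s)=\sqrt s\int_{\mathbb R}|g|^s$. As in [2], Fourier inversion and (4) on $H^\perp$ give

$$v(H)=\int_{H^\perp}\prod_jg(x_j)\,dx\le\prod_{q_j>0}\Psi(1/q_j)^{q_j}.$$

Since $\sum q_j=\ell$, this reads $-\Delta(H)\le\sum q_j\chi(q_j)$, where $\chi(q)=\log(\Psi(1/q)/\sqrt2)$.

Ball's integral inequality [1] states that $\Psi(s)<\Psi(2)=\sqrt2$ for $s>2$. Also $\Psi(s)\to\sqrt{6/\pi}$ as $s\to\infty$. So $\chi$ is continuous on $[0,3/5]$, negative on $[0,1/2)$, and zero at $1/2$. It is smooth on $(0,3/5]$.

We compute $\chi'(1/2)$. The identity $\sum_{r\in\mathbb Z}g(t+r)^2=1$ gives

$$\int g^2\log|\sin\pi t|\,dt=-\log2 .$$

Differentiating at $z=-1$ the classical formula

$$\int_0^\infty x^{z-1}\sin^2x\,dx=-2^{-z-1}\Gamma(z)\cos(\pi z/2),\qquad -2<z<0,$$

gives $\int g^2\log|\pi t|\,dt=1-\gamma-\log2$, where $\gamma$ is Euler's constant. Hence $\int g^2\log|g|=\gamma-1$, and $\chi'(1/2)=3-4\gamma>0$.

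It follows that $\chi(q)\le-c(1/2-q)$ on $[0,1/2]$ and $\chi(q)\le C(q-1/2)$ on $[1/2,3/5]$. The lemma follows. ∎

**Proposition 2.** *If $n\ge2\ell$, then $\delta(H)^2\lesssim\Delta(H)$.*

*Proof.* We write $\Delta=\Delta(H)$ and proceed in four steps.

*Step 1. Reduction to $\max q_j\le3/5$.* As long as some $q_j$ exceeds $3/5$, apply Lemma 3 with $T=\{j\}$. After $r$ such steps we reach a subspace $H'\supset H$ of codimension $\ell-r$, with

$$\Delta\ge\Delta(H')+\tfrac r2\log\tfrac65,\qquad\|P_{H'}-P_H\|_{\rm HS}^2=r .$$

We can add $r$ disjoint pairs to any paired subspace of codimension $\ell-r$, so $\delta(H)\le\delta(H')+2\sqrt r$. It is therefore enough to treat $H'$. From now on, $\max q_j\le3/5$.

*Step 2. The off-diagonal entries.* Say that $j\ne l$ are *matched* if $Q_{jl}^2>1/8$. Since

$$\sum_{l\ne j}Q_{jl}^2=q_j(1-q_j)\le\tfrac14,$$

an index is matched to at most one other. Let $M_j$ be the sum of $Q_{jl}^2$ over the indices $l\ne j$ that are not matched to $j$, and let $M=\sum M_j$.

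We apply Proposition 1 with $m=2$. Then $N=0$ and $\mathcal G=\{j:q_j\ge1/4\}$. The function

$$q\mapsto-\tfrac12(1-q)\log(1-q)-\tfrac q2\log2$$

is smooth and concave on $[0,3/5]$, and it vanishes at $0$ and at $1/2$. So

$$-\tfrac12\sum_j a_j\log a_j-\tfrac\ell2\log2\le CD_- .$$

Also $\sum_{j\in\mathcal G}(\sqrt{a_j}-2^{-1/2})^2\lesssim D_-+D_+$. Thus (6) gives $\mathcal S\lesssim\Delta+D_-+D_+$.

If $j\ne l$ are not matched, then $\cos^2\theta_{jl}\le\frac18(\frac52)^2<\frac45$. The pairs with an index outside $\mathcal G$ contribute at most $2\sum_{q_j<1/4}q_j\le8D_-$ to $M$. Hence $M\le5\mathcal S+8D_-$. Together with Lemma 4, this gives a universal $C_0\ge1$ such that

$$M+D_-\le C_0(\Delta+D_+). \tag{12}$$

*Step 3. The diagonal entries above $1/2$.* Start from the set $\{j:q_j>1/2\}$. From each matched pair contained in it, remove an index with the smaller value of $q_j$. Call the remaining set $S$, and put $\varepsilon_j=q_j-1/2$. Then $\sum_{j\in S}\varepsilon_j\ge D_+/2$.

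Lemma 3 and (1) give $e^{2\Delta}\ge\det(2Q_T)$ for every $T$, the singular case being trivial. Let $T$ contain each element of $S$ independently with probability $\alpha\le1/2$. Averaging, we get

$$e^{2\Delta}\ge\mathbb E\det(2Q_T)=\det\big(I+\alpha(2Q_S-I)\big).$$

The matrix $2Q_S-I$ has operator norm at most $1$, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. Since $S$ contains no matched pair and $\varepsilon_j\le1/10$,

$$2\Delta\ge2\alpha\sum_{j\in S}\varepsilon_j-4\alpha^2\Big(\sum_{j\in S}\varepsilon_j^2+M\Big)\ge\frac\alpha2D_+-4\alpha^2M .$$

That is, $D_+\le4\Delta/\alpha+8\alpha M$. With $\alpha=1/(16C_0)$, inequality (12) yields

$$D_++D_-+M\lesssim\Delta. \tag{13}$$

*Step 4. Construction of the paired subspace.* Let $Q_0$ be the projection onto the span of the vectors $e_j+\operatorname{sign}(Q_{jl})e_l$, taken over the matched pairs.

If $j$ is unmatched, then $q_j(1-q_j)=M_j$, so $q_j^2\lesssim M_j$. If $j$ is matched to $l$, then $q_j>1/8$ and

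$$\big(\tfrac12-|Q_{jl}|\big)^2\le\tfrac14-Q_{jl}^2=\big(q_j-\tfrac12\big)^2+M_j .$$

Moreover, $\sum_{q_j>1/8}(q_j-1/2)^2\lesssim D_-+D_+$. By (13), $\|Q-Q_0\|_{\rm HS}^2\lesssim\Delta$.

The ranks of two orthogonal projections differ by at most their squared Hilbert–Schmidt distance. We may thus add or remove at most $C\Delta$ pairs to obtain a paired subspace of codimension $\ell$. This proves the proposition. ∎

### 3.3. The linear estimate near the extremisers.

**Proposition 3.** *There is a universal $\delta_0>0$ such that $\delta(H)\lesssim\Delta(H)$ whenever $\delta(H)\le\delta_0$.*

*Proof.* Write points of $\mathbb R^n$ as $(x,y,z)\in\mathbb R^\ell\times\mathbb R^\ell\times\mathbb R^{n-2\ell}$. Using the symmetries of the cube, we may assume that a nearest paired subspace is $\{x=y\}$. After exchanging $x_i$ and $y_i$ where necessary, we may also assume that

$$Q_{x_ix_i}\le Q_{y_iy_i}\qquad(1\le i\le\ell). \tag{14}$$

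Let $\delta=\delta(H)$, and let $G$ be the $(y,y)$ block of $Q$. We have $\|G-I/2\|_{\rm HS}\le\delta$, so $G$ is invertible. Therefore $H$ is a graph,

$$H=\{y=Tx+Kz\},\qquad T=I+E .$$

The matrix $A=(T,-I,K)$ equals $-G^{-1}$ times the $y$-rows of $Q$. Conversely, $Q=A^{\mathsf T}(AA^{\mathsf T})^{-1}A$. These formulas show that

$$\varepsilon:=\big(\|E\|_{\rm HS}^2+\|K\|_{\rm HS}^2\big)^{1/2}$$

satisfies $c\delta\le\varepsilon\le C\delta$.

The $(x,x)$ block of $Q$ is $T^{\mathsf T}GT$. Thus (14) says that

$$E_{ii}+2\big((G-I/2)E\big)_{ii}+(E^{\mathsf T}GE)_{ii}\le0 .$$

The last term is nonnegative, so Cauchy–Schwarz gives $\sum_i(E_{ii})_+\le2\delta\varepsilon$. With $d=\sum|E_{ii}|$, we obtain $-\operatorname{tr}E\ge d-C\varepsilon^2$.

Let $\xi$ and $\eta$ be independent and uniform on $C_\ell$ and $C_{n-2\ell}$. Then

$$v(H)=\Pi\,\sqrt{\det(I+TT^{\mathsf T}+KK^{\mathsf T})},\qquad \Pi=\mathbb P(T\xi+K\eta\in C_\ell).$$

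The logarithm of this determinant is at most $\ell\log2+\operatorname{tr}E+\varepsilon^2/2$. Consequently,

$$\Delta(H)\ge\frac d2+(1-\Pi)-C\varepsilon^2. \tag{15}$$

Write $(T\xi+K\eta)_i=T_{ii}\xi_i+W_i$, and put

$$\rho_i^2=\sum_{l\ne i}E_{il}^2+\sum_lK_{il}^2,\qquad\rho^2=\sum_i\rho_i^2 .$$

Then $\varepsilon\le d+\rho$. If $d\ge\rho/20$, inequality (15) already gives $\Delta(H)\ge c\varepsilon-C\varepsilon^2$. We may therefore assume that $d<\rho/20$.

Let $A_i$ be the event $|T_{ii}\xi_i+W_i|>1/2$. The variable $W_i$ is independent of $\xi_i$, and $1/2\le T_{ii}\le3/2$ for $\delta_0$ small. Hence

$$\mathbb P(A_i\mid W_i)\ge\tfrac23\min\big(|W_i|,\tfrac12\big)-|E_{ii}| .$$

We have $\mathbb EW_i^2=\rho_i^2/12$ and $\mathbb EW_i^4\le3(\mathbb EW_i^2)^2$, so Hölder's inequality gives $\mathbb E|W_i|\ge\rho_i/6$. Using $\min(|w|,1/2)\ge|w|-w^2/2$, we find

$$\mathbb P(A_i)\ge\rho_i/9-\rho_i^2-|E_{ii}|. \tag{16}$$

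For $i\ne l$, let $W_i'=W_i-E_{il}\xi_l$ and $W_l'=W_l-E_{li}\xi_i$. Neither depends on $(\xi_i,\xi_l)$. On $A_i$ we have

$$|\xi_i|>\tfrac12-\tfrac12\big(|E_{ii}|+|E_{il}|\big)-|W_i'| ,$$

and likewise on $A_l$. Conditioning on $(W_i',W_l')$ and applying Cauchy–Schwarz gives

$$\mathbb P(A_i\cap A_l)\le(|E_{ii}|+2\rho_i)(|E_{ll}|+2\rho_l). \tag{17}$$

Since $\max\rho_i\le\rho\le\sum\rho_i$, there is a set $\mathcal I$ of indices with $\rho\le\sum_{i\in\mathcal I}\rho_i\le2\rho$. We apply Bonferroni's inequality to the events $A_i$, $i\in\mathcal I$. By (16) and (17),

$$1-\Pi\ge\frac\rho9-\rho^2-d-\frac12(d+4\rho)^2\ge\frac{\rho}{20}-10\rho^2 .$$

So (15) gives $\Delta(H)\ge c\varepsilon-C\varepsilon^2$ in this case as well. Taking $\delta_0$ small completes the proof. ∎

*Proof of Theorem 1.* If $\delta(H)\le\delta_0$, use Proposition 3. Otherwise $\delta(H)+\delta(H)^2\lesssim\delta(H)^2$, and Proposition 2 applies. ∎

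## 4. Examples.

**Example 1.** Both terms in (2) are of optimal order. Let $0<\varphi\le\pi/4$ and $1\le r\le\ell$. Define $H$ by $\ell$ equations on disjoint pairs of coordinates. On $r$ pairs take the unit normal $(\cos(\frac\pi4-\varphi),\sin(\frac\pi4-\varphi))$, and on the others take $(1,1)/\sqrt2$. The section is a product of segments, and

$$\Delta(H)=r\log(\cos\varphi+\sin\varphi)\le r\varphi .$$

Here $Q$ has $r$ diagonal entries equal to $(1+\sin2\varphi)/2$. The corresponding projection for a paired subspace has all its diagonal entries in $\{0,1/2\}$. Hence

$$\tfrac r4\sin^22\varphi\le\delta(H)^2\le2r\sin^2\varphi .$$

For $r=1$ we get $\Delta(H)\lesssim\delta(H)$, at arbitrarily small distances. For $\varphi=\pi/4$ we get $\Delta(H)\lesssim\delta(H)^2$, with $\delta(H)^2$ of order $r$, for every $r\le\ell$.

**Example 2.** In Theorem 2, $F$ cannot be required to be an exact extremiser. Let $k$ be even, and let $H$ be a block subspace with $k/2$ blocks of size $m(1+t)$ and $k/2$ blocks of size $m(1-t)$, where $0<t\le1/2$. Its logarithmic deficit is

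$$\Gamma=-\tfrac k4\log(1-t^2),$$

which is of order $kt^2$. This is the order of the last term in (3) for $F=H$.

If $F_0$ has all its blocks of size $m$, then

$$\operatorname{tr}(P_HP_{F_0})\le\sum_r\min(n_r/m,1)=k-kt/2 ,$$

so $\|P_H-P_{F_0}\|_{\rm HS}^2\ge kt$. With $m=k$ and $t=1/k$, the deficit tends to $0$ while the distance to every extremiser stays at least $1$.

**Example 3.** The square of the distance in (3) cannot be replaced by a lower power. Let $H$ be the line spanned by a vector with $(1-t)n$ entries equal to $1$ and $tn$ entries equal to $1/2$. Then $v(H)=\sqrt{n(1-3t/4)}$, so the deficit is of order $t$ as $t\to0$. The squared distance from $H$ to the nearest block line is also of order $t$.
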